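\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Alg}[1]{T\text{-}\mathit{Alg}_{#1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ov}{\overline}
\newcommand{\sv}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The limits that a 2-category of lax morphisms can have}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
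The lifting theorems of $2$-dimensional monad theory describe limits that the $2$-category of algebras and lax morphisms has for every $2$-monad. We determine which limits it has for at least one accessible $2$-monad whose lax morphisms are not all pseudo. For each rank, these are exactly the limits whose weight satisfies an explicit Ore condition, and a single $2$-monad has all of them. No preservation by the forgetful $2$-functor is assumed. It follows that, for every accessible $2$-monad on a locally presentable $2$-category, the existence of pullbacks, comma objects, inserters or inverters of lax morphisms forces all lax morphisms to be pseudo. We prove the same for filtered colimits, and we show that the only colimits which exist for all accessible $2$-monads are the absolute ones.
\end{abstract}

\section{Introduction}

Let $T$ be an accessible $2$-monad on a locally presentable $2$-category $\K$. Blackwell, Kelly and Power \cite{BKP} proved that the $2$-category $\Alg{p}$ of algebras and pseudomorphisms has all bilimits and all bicolimits. Many morphisms met in practice, such as lax monoidal functors, are only lax, and for the corresponding $2$-category $\Alg{\ell}$ the picture is much less complete. The main results are the following.

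\begin{itemize}
\item Lack \cite{Lack} showed that oplax limits lift from $\K$ to $\Alg{\ell}$. So do comma objects, inserters and equifiers, provided that the morphism which is the source of the relevant $2$-cell is strict.

\item Lack and Shulman \cite{LS} characterized the enhanced limits that are created by the forgetful $2$-functor for \emph{every} $2$-monad: they are the rigged ones. Ko has recently obtained rigged limits for $(\infty,1)$-categories with structure \cite{Ko1} and for models of enhanced sketches \cite{Ko2}.

\item Szyld \cite{Szyld} defined weak morphisms with respect to a family $\Omega$ of $2$-cells, and proved one lifting theorem which contains the strict, pseudo and lax cases. It expresses the principle that a weaker notion of morphism allows fewer limits to be lifted.

\item For colimits, \v St\v ep\'an \cite{Stepan} obtained objects of $\Alg{\ell}$ with a universal property that holds up to adjunction rather than up to equivalence.
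\end{itemize}

These results give no upper bound for an individual $2$-monad. If a weight is not rigged, \cite{LS} provides \emph{some} $T$ for which its limits are not created. A given $T$ may still have those limits, and they need not even be preserved by the forgetful $2$-functor. Particular $2$-monads do have additional limits. For example, the main structures considered in \cite{Ko1} have certain pullbacks that are not accounted for by the general results there.

In this article we find the best possible upper bound. One case has to be set aside: if every lax morphism is pseudo, as happens for categories with finite limits, then $\Alg{\ell}=\Alg{p}$. For the remaining $2$-monads we ask which limits are \emph{possible}. A type of limit is given by a weight $W:\A\to\Cat$ and a family $\Sigma$ of arrows of $\A$, which the diagrams must send to strict morphisms. Our main result (Theorem \ref{teo:main} and Corollary \ref{coro:char}) is the following, for any regular cardinal $\kappa$.

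\begin{quote}\itshape
There is a $2$-monad of rank $\kappa$ on a locally $\kappa$-presentable $2$-category, with a lax morphism that is not pseudo, for which $\Alg{\ell}$ has the bilimits of type $(\Sigma,W)$, if and only if $(\Sigma,W)$ satisfies the $\kappa$-Ore condition.
\end{quote}

The condition (Definition \ref{de:ore}) is elementary. For conical limits over a finite category, with no strictness requirement, it says that every cospan can be completed to a commutative square. The $2$-monad of pointed semilattices has all the limits it allows (Section \ref{sec:semilattices}). The substance of the result is the other implication, which is a statement about each $2$-monad separately. We prove it for weak morphisms in the sense of \cite{Szyld}.

The theorem shows that Lack's strictness hypotheses for comma objects and inserters cannot be removed for \emph{any} accessible $2$-monad with a lax morphism that is not pseudo. In Section \ref{sec:colimits} we apply the same method to colimits, and obtain a dichotomy (Corollary \ref{coro:dichotomy}). Either $\Alg{\ell}=\Alg{p}$, or $\Alg{\ell}$ lacks pullbacks, comma objects, inserters, inverters, and $\lambda$-filtered colimits for every $\lambda$. We also determine the colimits that exist for all accessible $2$-monads, even when the diagrams consist of strict morphisms: they are just the absolute ones (Theorem \ref{teo:absolute}). Thus the cocompleteness theorem of \cite{BKP} has no counterpart for lax morphisms.

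The proof starts from one weak morphism with a non-invertible structural $2$-cell, and uses the two ends of this $2$-cell as truth values. The lifting of oplax limits turns posets into algebras of functions taking these values. Out of such algebras we build a diagram in which every element depends on fewer than $\kappa$ variables. The operations of a limit of this diagram would have to compute a certain Boolean function, and the Ore condition says when this can be done with so few variables.

Two ingredients are borrowed. The factorization of a lax morphism through its oplax limit is used in \cite{LS} and is central to \cite{Bourke}. The fact that operations of bounded arity cannot compute unbounded meets is a classical source of counterexamples. The Ore condition also resembles the interpolation conditions that describe flatness of monoid actions \cite{KKM}, although we use nothing from that theory.

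\section{Weak morphisms of algebras}\label{sec:weak}

Throughout, $\kappa$ is a regular cardinal, possibly $\aleph_0$. A $2$-category $\K$ is \emph{locally $\kappa$-presentable} if it is cocomplete and has a strong generator of $\kappa$-presentable objects, that is, objects $X$ such that $\K(X,-):\K\to\Cat$ preserves $\kappa$-filtered colimits (see \cite{Kelly}). It is then also complete. A $2$-monad \emph{has rank $\kappa$} if it preserves $\kappa$-filtered colimits, and is \emph{accessible} if it has some rank. Algebras are strict.

Let $\Omega$ be a family of $2$-cells of $\K$ that contains the identities and is closed under both compositions. Following \cite{Szyld}, an \emph{$\omega$-morphism} $(A,a)\to(B,b)$ is a lax morphism $(f,\ov f)$ whose structural $2$-cell $\ov f:b\cdot Tf\Rightarrow f\cdot a$ belongs to $\Omega$. It is \emph{pseudo} if $\ov f$ is invertible and \emph{strict} if $\ov f$ is an identity. Composites, and algebra $2$-cells $\theta:f\Rightarrow f'$, are described by the equations
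\begin{equation}\label{eq:alg}
\ov{gf}=(g\cdot\ov f)\circ(\ov g\cdot Tf),\qquad\qquad \ov{f'}\circ(b\cdot T\theta)=(\theta\cdot a)\circ\ov f .
\end{equation}
This gives a $2$-category $\Alg{\omega}$ and a forgetful $2$-functor $U:\Alg{\omega}\to\K$. The families $\Omega_s$, $\Omega_p$, $\Omega_\ell$ of identity, invertible and arbitrary $2$-cells give $\Alg{s}$, $\Alg{p}$, $\Alg{\ell}$.

\begin{definition}\label{de:admissible}
The family $\Omega$ is \emph{$\kappa$-admissible} if the following hold.
\begin{enumerate}[(i)]
\item A $2$-cell between arrows into the conical oplax limit of a diagram indexed by a small category is in $\Omega$ whenever its composites with the projections are.
\item A $2$-cell between arrows out of a $\kappa$-filtered colimit is in $\Omega$ whenever its composites with the coprojections are.
\end{enumerate}
\end{definition}

Condition (i) is $\Omega$-compatibility in the sense of \cite{Szyld}. Both conditions are vacuous for $\Omega_\ell$, and a reader interested only in lax morphisms can ignore them. For the rest of this section, $\K$ is locally $\kappa$-presentable, $T$ has rank $\kappa$ and $\Omega$ is $\kappa$-admissible. These assumptions remain true when $\kappa$ is increased.

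The only lifting theorem we need is the following case of \cite[Theorem 5.1]{Szyld}, which for $\Omega_\ell$ is due to Lack \cite[Theorem 4.8]{Lack}. An oplax cone over $\Phi$ has $2$-cells $\pi_j\Rightarrow\Phi(h)\pi_i$ for $h:i\to j$.

\begin{proposition}\label{prop:oplax}
Every functor from a small category to $\Alg{\omega}$ has a conical oplax limit, which $U$ preserves. Its projections are strict, and a morphism into it is strict if its composites with the projections are. In particular this applies to products.
\end{proposition}

\begin{proposition}\label{prop:filtered}
A $\kappa$-filtered diagram of strict morphisms has a colimit in $\Alg{\omega}$, which $U$ preserves. Its coprojections are strict, and a morphism out of it is strict if its composites with the coprojections are.
\end{proposition}

\begin{proof}
The colimit $B=\colim B_i$ in $\K$ is preserved by $T$ and $T^2$, so it has a unique algebra structure for which the coprojections are strict. A compatible family of $\omega$-morphisms $h_i:B_i\to Z$ induces an arrow $h:B\to Z$, and the $\ov{h_i}$ induce a $2$-cell $\ov h$ between arrows out of $TB=\colim TB_i$. It is in $\Omega$ by (ii). The axioms for $\ov h$, the condition for an algebra $2$-cell, and strictness are equations that can be checked on each $B_i$.
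\end{proof}

\subsection{The reflection associated to a weak morphism}\label{sub:reflection}

Suppose that $u:(A,a)\to(B,b)$ is an $\omega$-morphism which is \emph{not pseudo}. Let $(G,m)$ be its oplax limit, with strict projections $r:G\to A$, $q:G\to B$ and universal $2$-cell $\zeta:q\Rightarrow ur$. The universal property gives, in $\Alg{\omega}$,
\begin{itemize}
\item a morphism $n:A\to G$ with $rn=1$, $qn=u$ and $\zeta n=1$;
\item a $2$-cell $\eta:1\Rightarrow nr$ with $r\eta=1$ and $q\eta=\zeta$.
\end{itemize}
Then $\eta n=1$, so $r\dashv n$ with identity counit. Hence composition with $n$ is the inclusion of a full reflective subcategory, both on the hom-categories of $\Alg{\omega}$ and on those of $\K$.

The second equation of \eqref{eq:alg} for $\zeta$, composed with $Tn$, gives $q\cdot\eta\cdot m\cdot Tn=\ov u$. The inverter of $\ov u$ is a proper subobject of $TA$. We may therefore fix a $\kappa$-presentable object $X$ and an arrow $t:X\to TA$ such that $\ov u\cdot t$ is not invertible. It follows that
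\begin{equation}\label{eq:noninv}
\text{the unit $\eta$ is not invertible at the object $m\cdot Tn\cdot t$ of $\K(X,G)$.}
\end{equation}

\begin{definition}\label{de:high}
An arrow $\delta:x\to x'$ of $\K(X,G)$ is \emph{high} if it factors through the unit $\eta x:x\to nrx$. It is \emph{low} if it is a split monomorphism.

Given a morphism $y:A\to(L,l)$ of $\Alg{\omega}$, we associate to each morphism $P:L\to G$ of $\Alg{\omega}$ the arrow of $\K(X,G)$
\[
\delta(P)=\ov P\cdot Ty\cdot t\;:\;m\cdot T(Py)\cdot t\longrightarrow P\cdot l\cdot Ty\cdot t .
\]
\end{definition}

\begin{lemma}\label{lem:key}
Let $y$ and $P$ be as above. All $2$-cells in this statement are algebra $2$-cells.
\begin{enumerate}[(1)]
\item If $P$ factors through $n$, then $\delta(P)$ is high.
\item If $\delta(P)$ is high and $\theta:P\Rightarrow P'$ is such that $\theta y$ is invertible, then $\delta(P')$ is high.
\item If there is a morphism $y':G\to L$ with $y'n\cong y$ and $Py'\cong 1_G$, then $\delta(P)$ is low.
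\item If $Py\cong n$, then $\delta(P)$ is not both high and low.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The codomain of $\delta(P)$ lies in the reflective subcategory $\K(X,A)$.

(2) By \eqref{eq:alg} we have $\delta(P')\circ\varphi=(\theta\cdot l\cdot Ty\cdot t)\circ\delta(P)$, where $\varphi=m\cdot T(\theta y)\cdot t$ is invertible. The claim follows from the naturality of $\eta$ with respect to $\varphi^{-1}$.

(3) The morphism $Py'$ is pseudo, since it is isomorphic to the identity. By the first equation of \eqref{eq:alg}, $\ov P\cdot Ty'$ is a split monomorphism. Hence so is $\ov P\cdot T(y'n)\cdot t$, and this arrow is isomorphic to $\delta(P)$ because $y'n\cong y$.

(4) Let $x$ be the domain of $\delta(P)$. If $\delta(P)$ is high and low, then $\eta x$ has a retraction $\rho$. From $\eta x\circ\rho\circ\eta x=\eta x$ and the universal property of the unit we get $\eta x\circ\rho=1$. So $\eta x$ is invertible. Since $x\cong m\cdot Tn\cdot t$, this contradicts \eqref{eq:noninv}.
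\end{proof}

\subsection{Algebras of functions on a poset}\label{sub:functions}

Let $Q$ be a small poset with a top element $\top$. Define a functor $Q^{op}\to\Alg{\omega}$ by sending $\top$ to $A$ and all other elements to $G$. The relations $s<\top$ are sent to $n$, and the remaining ones to identities. Let $M(Q)$ be its oplax limit. Composition with $n$ is fully faithful and injective on objects, so the universal property reads as follows:
\begin{equation}\label{eq:M}
\Alg{\omega}(Z,M(Q))\;\cong\;\{\,h:Q\to\Alg{\omega}(Z,G)\ \mid\ h(\top)\text{ factors through }n\,\}.
\end{equation}
The right-hand side is a full subcategory of the functor category. Write $\ev_s:M(Q)\to G$ for the evaluation at $s$. For $s\neq\top$ it is a projection, and so it is strict. The morphism $\ev_\top$ is the composite of a projection with $n$.

By \eqref{eq:M} and the Yoneda lemma, a monotone map $\varphi:Q'\to Q$ preserving $\top$ induces a morphism $M(\varphi):M(Q)\to M(Q')$ with $\ev_s M(\varphi)=\ev_{\varphi(s)}$. An inequality $\varphi\le\psi$ induces a $2$-cell $M(\varphi)\Rightarrow M(\psi)$, and these assignments are $2$-functorial. If $\varphi^{-1}(\top)=\{\top\}$, the composites of $M(\varphi)$ with the projections are projections. Thus, by Proposition \ref{prop:oplax},
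\begin{equation}\label{eq:Mstrict}
M(\varphi)\text{ is strict whenever }\varphi^{-1}(\top)=\{\top\}.
\end{equation}

\section{Ore weights}\label{sec:ore}

In this section $\A$ is a small $2$-category, $\Sigma$ is a family of its arrows that contains the identities and is closed under composition, and $W:\A\to\Cat$ is a $2$-functor. For $f:c\to d$ and $v\in Wc$ we write $f\cdot v$ for $Wf(v)$.

Recall that a \emph{$W$-bilimit} of a $2$-functor $F:\A\to\mathcal B$ is an object $L$ with a pseudonatural transformation $\pi:W\to\mathcal B(L,F-)$ with the following property. For every $Z$, composition with $\pi$ is an equivalence from $\mathcal B(Z,L)$ to the category of pseudonatural transformations $W\to\mathcal B(Z,F-)$. We write $\pi_w:L\to Fd$ for the component at $w\in Wd$. We say that $\Alg{\omega}$ \emph{has $(\Sigma,W)$-bilimits} if every $2$-functor $\A\to\Alg{\omega}$ which sends $\Sigma$ to strict morphisms has a $W$-bilimit. Nothing is required of the projections, or of $U$.

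\begin{definition}\label{de:sieve}
A \emph{$\Sigma$-sieve} on $d\in\A$ is a set $R$ of arrows with codomain $d$ such that:
\begin{enumerate}[(i)]
\item if $f\in R$, then $fh\in R$ for every $h$ composable with $f$;
\item if $f\in R$ and there is a $2$-cell $f\Rightarrow f'$, then $f'\in R$;
\item if $f\sigma\in R$ with $\sigma\in\Sigma$, then $f\in R$.
\end{enumerate}
We write $\sv g$ for the smallest $\Sigma$-sieve containing $g$. We say that $R$ \emph{reaches} $w\in Wd$ if there is an arrow $f\cdot v\to w$ in $Wd$ with $f\in R$.
\end{definition}

Unions of $\Sigma$-sieves are $\Sigma$-sieves. If $R$ is a $\Sigma$-sieve on $d'$ and $k:d\to d'$, then $k^*R=\{f\mid kf\in R\}$ is a $\Sigma$-sieve on $d$. If $g\in\Sigma$, then $\sv g$ contains all the arrows into the codomain of $g$. When $\Sigma$ consists only of the identities, $f\in\sv g$ means that there is a $2$-cell $gh\Rightarrow f$ for some $h$.

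\begin{definition}\label{de:ore}
The pair $(\Sigma,W)$ is \emph{$\kappa$-Ore} if for every $d\in\A$ and $w\in Wd$ there is a family of fewer than $\kappa$ arrows
\[
f_i\cdot v_i\longrightarrow w\qquad(f_i:c_i\to d,\ \ v_i\in Wc_i)
\]
of $Wd$ with the following property. For every $k:d\to d'$ and every arrow of $Wd'$ of the form $g\cdot x\to k\cdot w$, there is an $i$ such that $kf_i\in\sv g$.

The pair is \emph{Ore} if it is $\kappa$-Ore for some $\kappa$.
\end{definition}

To test whether a pair is Ore, one can take the family of all the arrows $f\cdot v\to w$. In particular, for finite $\A$ and $W$, Ore is the same as $\aleph_0$-Ore.

\begin{example}\label{ex:conical}
Let $\A$ be an ordinary category, let $\Sigma$ consist of the identities, and let $W$ be constant at $1$. The pair is Ore exactly when for all $g$, $k$ with a common codomain there are $h$, $f$ with $gh=kf$. This is the usual right Ore condition. It holds for groupoids, cofiltered categories and the free idempotent, and it fails for the shapes of pullbacks and equalizers.

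The pair is $\kappa$-Ore if, in addition, each $d$ admits fewer than $\kappa$ arrows $f_i$ into it such that for every arrow $g$ into $d$ some $f_i$ factors through $g$. Taking $k=1$ shows that this extra condition is necessary. So the shape $\kappa^{op}$ is Ore but not $\kappa$-Ore.
\end{example}

\begin{example}\label{ex:inserter}
Consider the weights for the comma object and for the inserter of two arrows $f$, $g$, with the universal $2$-cell going from $f$ to $g$ (see \cite[\S4]{KElem}). Let $d$ be the domain of $g$. The only arrow of $\A$ into $d$ is the identity, $Wd$ has a single object $w$, and there is an arrow $f\cdot x\to g\cdot w$. So the Ore condition requires $g\in\sv f$. If $f\notin\Sigma$ then $\sv f=\{f\}$. Hence these pairs are not Ore unless $f\in\Sigma$.

For pullbacks and iso-inserters the argument applies in both directions, so the pair is not Ore unless $f,g\in\Sigma$. For the inverter of a $2$-cell $f\Rightarrow g$ there is an arrow $g\cdot w\to f\cdot w$, and the pair is not Ore unless $g\in\Sigma$.
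\end{example}

\begin{example}\label{ex:equifier}
The weight for the equifier of two $2$-cells $f\Rightarrow g$ is $\aleph_0$-Ore for every $\Sigma$. Its objects are $w$, $f\cdot w$ and $g\cdot w$. For each of them we take the family consisting of its identity arrow, with the object written in this way. The only point to check is that $g\in\sv f$, which follows from Definition \ref{de:sieve}(ii).
\end{example}

\section{Ore limits of pointed semilattices}\label{sec:semilattices}

Let $\mathcal S_\kappa$ be the $2$-category of posets with joins of all families of fewer than $\kappa$ elements, and maps preserving these joins, ordered pointwise. It is locally $\kappa$-presentable. Let $T_\kappa$ be the $2$-monad on $\mathcal S_\kappa$ given by the coproduct with the free object on one generator. It has rank $\kappa$.

An algebra is an object $Z$ with a chosen element $p$. A lax morphism $(Z,p)\to(Z',p')$ is an arrow $h$ of $\mathcal S_\kappa$ with $p'\le h(p)$, and it is pseudo, or equivalently strict, when $p'=h(p)$. So there are lax morphisms that are not pseudo.

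\begin{proposition}\label{prop:semilattices}
If $(\Sigma,W)$ is $\kappa$-Ore, then $T_\kappa\text{-}\mathit{Alg}_\ell$ has $(\Sigma,W)$-bilimits. They are also strict limits, and $U$ preserves them.
\end{proposition}

\begin{proof}
All invertible $2$-cells are identities, so bilimits and strict limits coincide. Let $F$ be a diagram sending $\Sigma$ to strict morphisms, and let $p_d$ be the chosen element of $Fd$. The limit $L$ of $UF$ consists of the families $(z_w\in Fd)_{d\in\A,\,w\in Wd}$ that are monotone in $w$ and satisfy $Fk(z_w)=z_{k\cdot w}$. Call such a family \emph{large} if $p_d\le z_w$ for all $d$ and $w\in Wd$. A cone with vertex $(Z,p)$ is an arrow $h:Z\to L$ such that $h(p)$ is large. It therefore suffices to show that $L$ has a least large element, which we then take as its chosen element.

For $f:c\to d$ put $p_f=Ff(p_c)$. For each $z\in Fd$ the set $\{f\mid z\le p_f\}$ is a $\Sigma$-sieve. Indeed, $p_f\le p_{fh}$ because $Fh$ is lax, with equality if $h\in\Sigma$, and $F$ preserves $2$-cells. Hence
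\begin{equation}\label{eq:pmono}
f\in\sv g\ \text{ implies }\ p_g\le p_f .
\end{equation}

For $w\in Wd$ choose a family $f_i\cdot v_i\to w$ as in Definition \ref{de:ore}, and put $e_w=\bigvee_i p_{f_i}$. By the case $k=1$ of that definition and \eqref{eq:pmono}, $e_w$ is the join of \emph{all} the $p_g$ for which there is an arrow $g\cdot x\to w$. So $e_w$ is monotone in $w$, and $p_d\le e_w$.

Next, $Fk(e_w)=\bigvee_i p_{kf_i}$. This is at most $e_{k\cdot w}$, because of the arrows $kf_i\cdot v_i\to k\cdot w$. It is at least $e_{k\cdot w}$ by the Ore condition and \eqref{eq:pmono}. Thus $e$ is a large element of $L$.

Finally, let $z$ be large, and consider $g\cdot x\to w$ with $g:c\to d$. Then $p_g=Fg(p_c)\le Fg(z_x)=z_{g\cdot x}\le z_w$. So $e\le z$.
\end{proof}

\section{Limits in the $2$-categories of weak morphisms}\label{sec:limits}

We now prove that no other $2$-monad of rank $\kappa$ does better than $T_\kappa$, unless its weak morphisms are all pseudo.

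\begin{theorem}\label{teo:main}
Let $T$ be a $2$-monad of rank $\kappa$ on a locally $\kappa$-presentable $2$-category, and let $\Omega$ be $\kappa$-admissible. Suppose that some $\omega$-morphism is not pseudo. If $\Alg{\omega}$ has $(\Sigma,W)$-bilimits, then $(\Sigma,W)$ is $\kappa$-Ore.
\end{theorem}

\begin{proof}
We use the notation of \S\ref{sub:reflection} and \S\ref{sub:functions}.

\medskip\noindent\emph{Step 1: tests.}
For $d\in\A$, the set $V(d)$ of \emph{variables} consists of the arrows with codomain $d$, together with the pairs $(j,w)$ where $j<\kappa$ and $w\in Wd$. An arrow $k:d\to d'$ acts on variables by $k_*f=kf$ and $k_*(j,w)=(j,k\cdot w)$.

A \emph{test} on $d$ is a subset $s\subseteq V(d)$ such that:
\begin{itemize}
\item the arrows in $s$ form a $\Sigma$-sieve $R$;
\item if $(j,w)\in s$ and there is an arrow $w\to w'$, then $(j,w')\in s$;
\item if $R$ reaches $w$, then $(j,w)\in s$ for all $j$.
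\end{itemize}
The largest test is $\top=V(d)$, and a test equals $\top$ if and only if it contains $1_d$.

If $s$ is a test on $d'$ and $k:d\to d'$, its inverse image $k^*s$ under $k_*$ is a test on $d$. For the third condition, note that if $k^*R$ reaches $w$ then $R$ reaches $k\cdot w$. If there is a $2$-cell $k\Rightarrow k'$, then $k^*s\subseteq k'^*s$. If $k\in\Sigma$, then $k^*s=\top$ implies $k\in s$, and so $s=\top$ by Definition \ref{de:sieve}(iii).

\medskip\noindent\emph{Step 2: the diagram.}
Call $E\subseteq V(d)$ a \emph{support} if it contains $1_d$ and has fewer than $\kappa$ elements. Let $S_E$ be the poset of the sets $s\cap E$, for $s$ a test on $d$, ordered by inclusion. Its top element is $E$, and $s\cap E=E$ only when $s=\top$.

For $E\subseteq E'$, the restriction $S_{E'}\to S_E$ induces a morphism $M(S_E)\to M(S_{E'})$, which is strict by \eqref{eq:Mstrict}. The supports form a $\kappa$-filtered poset, so by Proposition \ref{prop:filtered} we can define
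\[
Fd=\colim_E M(S_E),\qquad\text{with coprojections }\iota_E .
\]

Let $k:d\to d'$, let $E$ be a support for $d$, and let $E'\supseteq k_*E$ be a support for $d'$. Then $k^*$ induces a monotone map $S_{E'}\to S_E$ preserving $\top$. The composite $\iota_{E'}M(k^*)$ does not depend on $E'$, and it is compatible with enlarging $E$. We obtain a morphism $Fk:Fd\to Fd'$.

For a $2$-cell $k\Rightarrow k'$ we take $E'\supseteq k_*E\cup k'_*E$. The inequality $k^*\le k'^*$ then induces a $2$-cell $Fk\Rightarrow Fk'$. Since $M$ is $2$-functorial, this defines a $2$-functor $F:\A\to\Alg{\omega}$. By the last observation of Step 1 and \eqref{eq:Mstrict}, it sends $\Sigma$ to strict morphisms.

Each test $s$ on $d$ gives a morphism $\ev_s:Fd\to G$, defined by $\ev_s\iota_E=\ev_{s\cap E}$. It is strict if $s\ne\top$, and $\ev_\top$ factors through $n$. For a test $s$ on $d'$ we have $\ev_s\,Fk=\ev_{k^*s}$.

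\medskip\noindent\emph{Step 3: cones.}
Let $\gamma:G\to M(\{0<1\})$ correspond under \eqref{eq:M} to the $2$-cell $\eta:1\Rightarrow nr$. For a variable $\nu\in E$, let $\chi_\nu:S_E\to\{0<1\}$ take the value $1$ exactly on the sets containing $\nu$. For $j<\kappa$ and $w\in Wd$ put
\[
z^j_w=\iota_E\,M(\chi_{(j,w)})\,\gamma\;:\;G\longrightarrow Fd ,
\]
where $E$ is any support containing $(j,w)$.

An arrow $w\to w'$ gives $\chi_{(j,w)}\le\chi_{(j,w')}$, and hence a $2$-cell $z^j_w\Rightarrow z^j_{w'}$. Also $\chi_{(j,w)}k^*=\chi_{(j,k\cdot w)}$. So $z^j$ is a strict $W$-cone over $F$. The required equations between $2$-cells hold because all these $2$-cells come from inequalities between monotone maps. By construction,
\begin{equation}\label{eq:evz}
\ev_s\,z^j_w=1_G\quad\text{if }(j,w)\notin s .
\end{equation}
Since $\eta n=1$, the morphism $\gamma n$ corresponds to the constant functor at $n$. Therefore the cone $z=z^jn$ does not depend on $j$, and the functor $w\mapsto\ev_s z_w$ is constant at $n$ for every test $s$.

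Let $(L,\pi)$ be a $W$-bilimit of $F$. Choose $y:A\to L$ with $\pi y\cong z$, and $y^j:G\to L$ with $\pi y^j\cong z^j$. Then $\pi y^jn\cong z\cong\pi y$, so $y^jn\cong y$. We use this $y$ in Definition \ref{de:high}.

\medskip\noindent\emph{Step 4: the defects of the projections.}
Fix $w\in Wd$. For a test $s$ on $d$ put $\delta_s=\delta(\ev_s\pi_w)$. We establish four facts.

\smallskip
(a) \emph{No $\delta_s$ is both high and low.} We have $\ev_s\pi_wy\cong\ev_sz_w=n$, so Lemma \ref{lem:key}(4) applies.

\smallskip
(b) \emph{If $(j,w)\notin s$ for some $j$, then $\delta_s$ is low.} By \eqref{eq:evz} we have $\ev_s\pi_wy^j\cong1_G$, so Lemma \ref{lem:key}(3) applies.

\smallskip
(c) \emph{Let $g\cdot x\to k\cdot w$ be an arrow of $Wd'$, and let $s'$ be a test on $d'$ containing $g$. Then $\delta_{k^*s'}$ is high.} Indeed $g^*s'=\top$, and there are algebra $2$-cells
\[
\ev_\top\pi_x=\ev_{s'}\,Fg\;\pi_x\;\cong\;\ev_{s'}\pi_{g\cdot x}\;\Longrightarrow\;\ev_{s'}\pi_{k\cdot w}\;\cong\;\ev_{s'}\,Fk\;\pi_w=\ev_{k^*s'}\pi_w .
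\]
The middle one becomes invertible after composing with $y$, because $\pi y\cong z$ and $\ev_{s'}z$ is constant. The first morphism of the chain factors through $n$. So Lemma \ref{lem:key}(1) and (2) apply.

\smallskip
(d) \emph{There is a support $E$ such that $\delta_s$ depends only on $s\cap E$.} Since $X$ is $\kappa$-presentable, the arrow $\ov{\pi_w}\cdot Ty\cdot t$ of $\K(X,Fd)$ is of the form $\iota_E\beta$, for a support $E$ and an arrow $\beta$ of $\K(X,M(S_E))$. If $s\neq\top$ then $\ev_s$ is strict, and so
\[
\delta_s=\ev_s\cdot\ov{\pi_w}\cdot Ty\cdot t=\ev_{s\cap E}\,\beta .
\]
The remaining test $\top$ is determined by its intersection with $E$.

\medskip\noindent\emph{Step 5: the Ore condition.}
Let $E$ be as in (d). For each arrow $h\in E$ such that $\sv h$ reaches $w$, choose an arrow $f_h\cdot v_h\to w$ with $f_h\in\sv h$. There are fewer than $\kappa$ of these, and we claim that they are as required in Definition \ref{de:ore}.

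Consider $k:d\to d'$ and an arrow $g\cdot x\to k\cdot w$. Let $s'$ be the test on $d'$ consisting of $\sv g$ and all the pairs, and let $s=k^*s'$. So $s$ consists of $k^*\sv g$ and all the pairs, and $\delta_s$ is high by (c). Put
\[
R_0=\bigcup\,\{\sv h\mid h\in k^*\sv g\cap E\}.
\]
This is a $\Sigma$-sieve contained in $k^*\sv g$, and both have the same intersection with $E$.

Suppose that $R_0$ does not reach $w$. Choose $j<\kappa$ which does not occur in any pair of $E$. Let $s_0$ consist of $R_0$, all the pairs whose first entry is not $j$, and the pairs $(j,w')$ such that $R_0$ reaches $w'$. This is a test, and $s_0\cap E=s\cap E$. So $\delta_{s_0}=\delta_s$ by (d). But $(j,w)\notin s_0$, so $\delta_{s_0}$ is low by (b). This contradicts (a).

Hence $R_0$ reaches $w$, which means that $\sv h$ reaches $w$ for some $h\in k^*\sv g\cap E$. Then $f_h\in\sv h\subseteq k^*\sv g$, that is, $kf_h\in\sv g$.
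\end{proof}

Combining the theorem with Proposition \ref{prop:semilattices} gives the announced characterization.

\begin{corollary}\label{coro:char}
For a pair $(\Sigma,W)$ and a regular cardinal $\kappa$, the following are equivalent.
\begin{enumerate}[(a)]
\item There is a $2$-monad $T$ of rank $\kappa$ on a locally $\kappa$-presentable $2$-category such that $\Alg{\ell}\neq\Alg{p}$ and $\Alg{\ell}$ has $(\Sigma,W)$-bilimits.
\item The $2$-category $T_\kappa\text{-}\mathit{Alg}_\ell$ has $(\Sigma,W)$-bilimits.
\item The pair $(\Sigma,W)$ is $\kappa$-Ore.
\end{enumerate}
In particular, $(\Sigma,W)$-bilimits exist in $\Alg{\ell}$ for some accessible $T$ on a locally presentable $2$-category with $\Alg{\ell}\ne\Alg{p}$ if and only if $(\Sigma,W)$ is Ore.
\end{corollary}

The comma objects and inserters of $(f,g)$ with $f$ strict exist for every $T$ by \cite{Lack}. By Example \ref{ex:inserter}, the opposite requirement never suffices.

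\begin{corollary}\label{coro:lack}
Let $T$ be an accessible $2$-monad on a locally presentable $2$-category, with $\Alg{\ell}\ne\Alg{p}$. For each of the following bilimits there are a lax morphism $f$ and a strict morphism $g$ for which it does not exist in $\Alg{\ell}$: the comma object and the inserter with universal $2$-cell from $f$ to $g$, the pullback and the iso-inserter of $f$ and $g$, and the inverter of some $2$-cell $g\Rightarrow f$.
\end{corollary}

From Example \ref{ex:conical} we obtain the conical case.

\begin{corollary}\label{coro:conical}
Let $\A$ be a small category. There is an accessible $T$ on a locally presentable $2$-category, with $\Alg{\ell}\neq\Alg{p}$, such that $\Alg{\ell}$ has all conical bilimits of shape $\A$, if and only if every cospan in $\A$ can be completed to a commutative square.

If $T$ is finitary on a locally finitely presentable $2$-category and $\Alg{\ell}\neq\Alg{p}$, then some inverse sequence of lax morphisms has no bilimit.
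\end{corollary}

\begin{remark}\label{rem:strict}
The cones in the proof of Theorem \ref{teo:main} are strict. So the same proof, with the isomorphisms replaced by equalities, applies to strict weighted limits. It also applies to conical limits in the underlying ordinary category of $\Alg{\omega}$. The statements for colax morphisms are obtained by replacing $\K$ with $\K^{co}$.
\end{remark}

\begin{remark}
Corollary \ref{coro:char} is exact when the base $2$-category is allowed to vary. For a fixed base such as $\Cat$, Theorem \ref{teo:main} remains an upper bound, but we do not claim that it is attained there.
\end{remark}

\section{Colimits in the $2$-categories of weak morphisms}\label{sec:colimits}

Proposition \ref{prop:filtered} provides $\kappa$-filtered colimits of strict morphisms. We show first that the strictness cannot be dropped for any $T$.

\begin{theorem}\label{teo:chains}
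Let $T$ be a $2$-monad of rank $\kappa$ on a locally $\kappa$-presentable $2$-category, and let $\Omega$ be $\kappa$-admissible. If some $\omega$-morphism is not pseudo, then there is a chain of length $\kappa$ in $\Alg{\omega}$ with no bicolimit.
\end{theorem}

\begin{proof}
We keep the notation of \S\ref{sub:reflection}. For $\alpha<\kappa$ let $A_\alpha=A\times G^\alpha$. For $\alpha\le\beta$, the morphism $A_\alpha\to A_\beta$ keeps the existing coordinates, and has $n\cdot\mathrm{pr}_A$ in each new one.

Similarly, let $G\times G^\alpha\to G\times G^\beta$ keep the existing coordinates and copy the first factor into the new ones. These morphisms are strict, so this second chain has a colimit $N$ by Proposition \ref{prop:filtered}. There are strict morphisms $\tau,\tau_j:N\to G$, for $j<\kappa$. The morphism $\tau$ is the first projection at every stage. The morphism $\tau_j$ is the first projection at the stages $\alpha\le j$, and the $j$-th coordinate of $G^\alpha$ at the later stages.

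Suppose that the chain $(A_\alpha)$ has a bicolimit $C$, with coprojections $\xi_\alpha$. The morphisms $n\times1:A\times G^\alpha\to G\times G^\alpha$ give a cocone with vertex $N$, and hence a morphism $h:C\to N$. We use $y=\xi_0:A\to C$ in Definition \ref{de:high}. Note that $\tau_jhy\cong n$ for all $j$.

The cocone corresponding to $\tau h$ is isomorphic to $(n\cdot\mathrm{pr}_A)_\alpha$. So $\tau h\cong nh'$, where $h':C\to A$ is induced by the cocone $(\mathrm{pr}_A)_\alpha$. By Lemma \ref{lem:key}(1) and (2), $\delta(\tau h)$ is high.

For $j<\kappa$, consider the morphism $G\to A_{j+1}$ with $r$ in the factor $A$, $nr$ in the coordinates $i<j$, and $1_G$ in the coordinate $j$. Let $y^j$ be its composite with $\xi_{j+1}$. Then $y^jn\cong y$ and $\tau_jhy^j\cong1_G$. By Lemma \ref{lem:key}(3), $\delta(\tau_jh)$ is low.

Finally, the arrow $\ov h\cdot Ty\cdot t$ of $\K(X,N)$ comes from some stage $\alpha$. The strict morphisms $\tau$ and $\tau_\alpha$ agree on that stage, so $\delta(\tau_\alpha h)=\delta(\tau h)$. This contradicts Lemma \ref{lem:key}(4).
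\end{proof}

We can now state the dichotomy. We use the theorem of Blackwell, Kelly and Power that $\Alg{p}$ has all bilimits and bicolimits when $\K$ is complete and cocomplete and $T$ is accessible \cite[\S2 and \S5]{BKP}.

\begin{corollary}\label{coro:dichotomy}
Let $T$ be an accessible $2$-monad on a locally presentable $2$-category. Let $\Omega\supseteq\Omega_p$ be $\kappa$-admissible for some $\kappa$, for example $\Omega=\Omega_\ell$. The following are equivalent, with limits and colimits understood in the bicategorical sense.
\begin{enumerate}[(a)]
\item Every $\omega$-morphism is pseudo.
\item $\Alg{\omega}$ has all small limits.
\item $\Alg{\omega}$ has the limits of at least one of the following types: pullbacks, iso-inserters, comma objects, inserters, inverters.
\item $\Alg{\omega}$ has all small colimits.
\item $\Alg{\omega}$ has $\lambda$-filtered colimits for some regular cardinal $\lambda$.
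\end{enumerate}
\end{corollary}

\begin{proof}
Under (a) we have $\Alg{\omega}=\Alg{p}$, which gives (b) and (d). These imply (c) and (e) respectively. Condition (c) implies (a) by Theorem \ref{teo:main} and Example \ref{ex:inserter}. Condition (e) implies (a) by Theorem \ref{teo:chains}, applied with $\kappa\geq\lambda$.
\end{proof}

As in Remark \ref{rem:strict}, the proof of Theorem \ref{teo:chains} also applies to colimits in the underlying ordinary category. So that category is not accessible when $\Alg{\ell}\ne\Alg{p}$. The next two examples show that the length of the chain and the accessibility of $T$ both matter.

\begin{example}
Modify Section \ref{sec:semilattices} by using posets with meets of fewer than $\kappa$ elements in place of joins. Lax morphisms are again given by $p'\le h(p)$. If the categories $Wd$ have fewer than $\kappa$ objects altogether, then $\Alg{\ell}$ has all $W$-colimits. One takes the colimit in the base, and chooses the meet of the images of the elements $p_d$ under the coprojections. So each individual weight is possible for colimits, in contrast with Corollary \ref{coro:char}.
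\end{example}

\begin{example}
Let $T$ be the $2$-monad on $\Cat$ that sends $Z$ to the free complete meet-semilattice on the poset reflection of $Z+1$. Its algebras are the complete lattices with a chosen element. Its lax morphisms are the maps $h$ that preserve all meets and satisfy $p'\le h(p)$, so they are not all pseudo.

Here $\Alg{\ell}$ has all small colimits, by the construction of the previous example. It also has all small limits: the large elements in the proof of Proposition \ref{prop:semilattices} are now closed under arbitrary meets, so there is a least one. Thus Corollary \ref{coro:dichotomy} fails for $2$-monads without rank, even on $\Cat$.
\end{example}

We finish with the colimits that exist for all accessible $2$-monads. Let $Y:\A\to[\A^{op},\Cat]$ be the Yoneda embedding. We call a weight $W:\A^{op}\to\Cat$ \emph{absolute} if there are pseudonatural transformations $W\to Yd\to W$, for some $d$, whose composite is isomorphic to the identity.

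\begin{theorem}\label{teo:absolute}
The following are equivalent for a weight $W:\A^{op}\to\Cat$.
\begin{enumerate}[(a)]
\item For every accessible $2$-monad $T$ on a locally presentable $2$-category, every diagram $\A\to\Alg{s}$ has a $W$-bicolimit in $\Alg{\ell}$.
\item $W$ is absolute.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). A diagram $F$ as in (a) has bicolimits in $\Alg{p}$ for all weights. For each algebra $Z$, consider the comparison functor from $\Alg{\ell}(W*F,Z)$ to the category of pseudo cocones in $\Alg{\ell}$ with vertex $Z$, where $W*F$ is the bicolimit in $\Alg{p}$. This comparison is pseudonatural in the weight, and it is an equivalence for representable weights. So it is an equivalence for their retracts.

Assume (a). There is a weight $V$, pseudonaturally equivalent to $W$, such that strict $V$-colimits are $W$-bicolimits \cite{BKPS}. For $H:\A^{op}\to\Cat$, write $[V,H]$ for the category of $2$-natural transformations.

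Let $\K$ be the $2$-category of triples $(H,B,p)$, where $B$ is a category and $p:B\to[V,H]$ is a functor. It is the $2$-category of $\Cat$-valued presheaves on $\A$ with one object $\infty$ adjoined, the hom-category from $d$ to $\infty$ being $Vd$. In particular it is locally presentable, and its colimits are computed componentwise.

Define $T(H,B,p)=(H,B^+,p^+)$ as follows. The category $B^+$ contains $[V,H]$ and $B$ as disjoint full subcategories. The arrows from $z\in[V,H]$ to $b\in B$ are the arrows $z\to pb$, and there are none in the other direction. The functor $p^+$ is the identity on $[V,H]$ and is $p$ on $B$. The unit of $T$ is the inclusion of $B$, and the multiplication identifies the two copies of $[V,H]$. This $2$-monad is accessible, because $[V,-]$ is.

An algebra structure on $(H,B,p)$ is a left adjoint of $p$ with identity unit. Every arrow of $\K$ between algebras has exactly one lax structure, given by the mate of the identity, and all $2$-cells are algebra $2$-cells. Thus $U:\Alg{\ell}\to\K$ is an isomorphism on hom-categories.

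The triples $Fd=(Yd,[V,Yd],1)$ form a diagram of algebras and strict morphisms. Let $N=(V,B_0,p_0)$ be its $V$-colimit in $\K$. Every object of $B_0$ is the image of a pair $(v\in Vd,\ \varphi:V\to Yd)$, and $p_0$ sends it to the composite $v\varphi:V\to Yd\to V$. It therefore suffices to find an object of $B_0$ whose image under $p_0$ is isomorphic to $1_V$.

By (a), there are an algebra $C=(H_C,B_C,p_C)$ and an arrow $c:N\to C$ such that $\K(C,Z)\to\K(N,Z)$ is an equivalence for every algebra $Z$. Taking $Z=TN$, we get $h:C\to TN$ such that $hc$ is isomorphic to the unit of $T$ at $N$. Write $c=(c_1,c_2)$ and $h=(h_1,h_2)$, so that $h_1c_1\cong1_V$.

Now take the algebra $Z=(1,\{0<1\},!)$. Let $\chi:TN\to Z$ send $[V,V]$ to $0$ and $B_0$ to $1$. Both $\chi h$ and the arrow $C\to Z$ constant at $1$ restrict along $c$ to the arrow constant at $1$. So they are isomorphic, which means that $h_2$ takes its values in $B_0$.

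Since $C$ is an algebra, $p_C$ is surjective on objects. Choose $b\in B_C$ with $p_C(b)=c_1$. Then $h_2(b)\in B_0$, and $p_0(h_2b)=h_1c_1\cong1_V$, as required.
\end{proof}

\end{document}
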